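# Large Deviations for Interacting Brownian Motions: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Seo's large deviation principle for the empirical process of Brownian motions on the circle with partial reflection. The proof works directly on path space, using time reversal and a feedback control. The large deviation principle for the density of colors then follows by contraction.

## 1. Introduction and Outline

### 1.1. Introduction

The motion of a tagged particle has been a central topic in interacting particle systems since the work of Kipnis and Varadhan [KV]. For Brownian motions with partial reflection, Grigorescu [G] found its nonequilibrium scaling limit and proved that two tagged particles decouple. This gives a law of large numbers for the *empirical process*, the empirical measure of the trajectories. Seo [S] proved the corresponding large deviation principle (LDP), following the program of Quastel, Rezakhanlou and Varadhan [QRV] for the exclusion process.

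We know of no other proof. The one in [S] obtains a replacement lemma from a chain of Dirichlet form estimates, and exponential tightness from separate arguments for small and for positive times. It then proves an LDP for the density of colors, which requires uniqueness for a quasilinear system and a smoothing procedure for a nonconvex rate function. Finally it invokes the projective limit argument of [QRV] and the theory of rough diffusions of [QV].

We use none of these results. Three observations take their place.

1. The system is reversible. Averaging Itô's formula with its time reversal gives both the replacement lemma and exponential tightness (Sections 2 and 3).
2. In a suitable coordinate, finite Fisher information makes the diffusion coefficient of the tagged particle Hölder continuous of order $1/2$. The Yamada–Watanabe theorem then gives the uniqueness we need (Section 4.1).
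3. A feedback control holds the total density at its target value, however rough that is. The lower bound then reduces to Girsanov's theorem and Gronwall's inequality (Section 4.4).

Several ingredients are borrowed. Forward–backward martingales are due to Lyons and Zheng [LZ], and are a familiar tool for interacting Brownian motions [KOT]. The martingales (2.4) are Grigorescu's, up to a factor and a center-of-mass term. The auxiliary function of Section 2.2, the bound on $\|q_t\|_\infty$ in (4.1), and the idea of perturbing both drifts and exchange rates appear in [S]. Identifying limits of controlled systems is the method of [BDF, BBP], and rank-dependent drifts are studied in [DSVZ]. The entropy–Gronwall argument is in the spirit of [La]. For drifts involving conditional expectations, see [CLP, A, SZ].

### 1.2. Interacting Diffusion with Local Interaction

Fix $\lambda,T>0$. Run $N$ independent Brownian motions on $\mathbb T=\mathbb R/\mathbb Z$, labelled so that they reflect off each other. Given these paths, let each pair of neighbors exchange labels at rate $\lambda N$ along its collision local time. The labelled positions, lifted to $\mathbb R$ with $x_i(0)\in[0,1)$, satisfy
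$$dx_i=d\beta_i+\sum_{j\ne i}(dA_{ij}-dA_{ji}).\tag{1.1}$$
Here the $\beta_i$ are independent Brownian motions and
$$A_{ij}(t)=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_0^t\mathbf 1\{x_i-x_j\in(0,\epsilon)\bmod 1\}\,ds,\qquad L_{ij}=A_{ij}+A_{ji}.$$
Let $J_{ij}$ count the passages of $x_i$ from just above $x_j$ to just below it. The processes $M_{ij}=J_{ij}-\lambda NA_{ij}$ are martingales without common jumps. This is the model of [G, S]. During a collision we keep track of which particle is on which side.

Two facts follow from the construction. The unlabelled system consists of independent Brownian motions, so there are no triple collisions. Also, the law $\mathbb P^{eq}_N$ of the system started from Lebesgue measure is invariant under the reversal $r:x(\cdot)\mapsto x(T-\cdot)$. Apart from reflecting time, $r$ preserves each $dA_{ij}$ and interchanges $dJ_{ij}$ and $dJ_{ji}$.

Give particle $i$ a nonrandom color $c(i)\in\{1,\dots,m\}$. The uncolored case is $m=1$. Let $\Omega=\{1,\dots,m\}\times C([0,T],\mathbb T)$, with canonical element $(c,X)$ and filtration $(\mathscr F_t)$. We lift $X$ so that $X_0\in[0,1)$. The empirical process is
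$$R_N=\frac1N\sum_i\delta_{\omega_i},\qquad\omega_i=(c(i),x_i(\cdot)).$$
For a law $Q$ on $\Omega$, let $Q_0$ be the law of $(c,X_0)$. Write $\mathbb P_N$ for the law of the system.

**Assumption.** *The law of $x(0)$ has density at most $C^N$, and $(R_N)_0$ satisfies an LDP with scale $N$ and rate function $I_{init}$.*

This is implied by the assumptions of the large deviation theorems in [S], where the $x_i(0)$ are i.i.d. with a bounded density $\rho^0$. In that case, for $m=1$, Sanov's theorem gives $I_{init}=H(\cdot\,|\rho^0)$, where $H$ is relative entropy.

### 1.3. Main Results

Write $\iint$ for $\int_0^T\!\int_{\mathbb T}dx\,dt$. A *profile* $(q,b)$ consists of a weakly continuous family of probability densities $q_t=q(t,\cdot)$ and a function $b(t,x)$ such that
$$\partial_tq=\tfrac12q_{xx}-(bq)_x,\qquad\int q_0\log q_0+\iint\frac{q_x^2}q+\iint b^2q<\infty .$$
Put
$$\sigma^2=1+\frac q\lambda,\qquad v=-\frac{(2\lambda+q)q_x}{2(\lambda+q)^2},\qquad\mathscr A_{q,b}=\frac1{2\sigma^2}\partial_x^2+(v+b)\partial_x .$$
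Given $Q_0$ with spatial marginal $q_0$, let $P^b$ be the diffusion with generator $\mathscr A_{q,b}$, initial law $Q_0$ and marginals $q$. Proposition 4.4 shows that it exists and is unique.

**Definition 1.1.** Suppose there is a profile $(q,b)$ such that $Q$ has marginals $q$, $H(Q|P^b)<\infty$, and
$$E_Q\int_0^T\phi(t,X_t)\,dX_t=E_{P^b}\int_0^T\phi(t,X_t)\,dX_t\quad\text{for all smooth }\phi.\tag{1.2}$$
This determines $b$, which is the drift $b_Q$ of [S]. Set
$$\mathscr I_{dyn}(Q)=H(Q|P^b)+\frac12\iint b^2q .$$
If there is no such profile, set $\mathscr I_{dyn}(Q)=\infty$. Let $\mathscr I(Q)=I_{init}(Q_0)+\mathscr I_{dyn}(Q)$.

**Theorem 1.2.** *In the weak topology, $R_N$ satisfies the LDP with scale $N$ and good rate function $\mathscr I$.*

For a path $\tilde\rho=(\rho_1,\dots,\rho_m)$ of color densities with sum $q$, define the matrices
$$\mathsf D_{cd}=\frac{\lambda\delta_{cd}+\rho_c}{\lambda+q},\qquad\mathsf A_{cd}=\mathsf D_{cd}\,\rho_d .$$
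Let $\mathscr D$ be the set of such paths that are weakly differentiable in $x$ and satisfy
$$\int q_0\log q_0+\iint\frac{q_x^2}q+\sum_c\iint\frac{(\partial_x\rho_c)^2}{\sigma^2\rho_c}<\infty .$$
Set $I^m_{dyn}=\infty$ off $\mathscr D$. On $\mathscr D$, taking the supremum over smooth $\mathbb R^m$-valued $\phi$, set
$$I^m_{dyn}(\tilde\rho)=\sup_\phi\Big\{\Big[\int\phi\cdot\tilde\rho\Big]_0^T+\iint\Big(-\partial_t\phi\cdot\tilde\rho+\tfrac12\phi_x\cdot\mathsf D\tilde\rho_x-\tfrac12\phi_x\cdot\mathsf A\phi_x\Big)\Big\}.$$

**Theorem 1.3.** *The density of colors $\big(N^{-1}\sum_{c(i)=c}\delta_{x_i(t)}\big)_{c,t}$ satisfies the LDP in $C([0,T],\mathscr M(\mathbb T)^m)$ with scale $N$ and good rate function $I_{init}+I^m_{dyn}$.*

Besides textbook stochastic calculus and large deviation theory, we use two general results.

* **Yamada–Watanabe** ([YW]; [SV, Theorem 6.1.7] for existence). If $s$ is bounded and Borel, and $|s(t,y)-s(t,y')|^2\le C|y-y'|$, then $dY=s(t,Y)\,dW$ has a pathwise unique solution from every starting time and point.
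* **Superposition principle** [T, Theorem 2.5]. Let $(\nu_t)$ be a weakly continuous probability solution of a Fokker–Planck equation on $\mathbb R^d$ whose coefficients are integrable against $\nu_t\,dt$. Then the martingale problem has a solution with marginals $\nu_t$. This applies to $\mathbb T$ by embedding it in $\mathbb R^2$.

## 2. Super-exponential Estimates

### 2.1. Martingales

For predictable $g_i$, and predictable $\gamma_{ij}$ bounded uniformly in $N$, put
$$\mathcal M(g,\gamma)=\sum_i\int g_i\,d\beta_i+\frac1{\lambda N}\sum_{i\ne j}\int\gamma_{ij}\,dM_{ij}.$$
Its bracket is
$$\langle\mathcal M\rangle=\sum_i\int g_i^2\,dt+\frac1{\lambda N}\sum_{i\ne j}\int\gamma_{ij}^2\,dA_{ij}.$$
Both are evaluated at time $T$ when used as random variables. Since $e^z-1-z\le\frac12(1+|z|)z^2$ for $|z|\le1$, the process
$$\exp\big\{\mathcal M-\tfrac12(1+C/N)\langle\mathcal M\rangle\big\}\tag{2.1}$$
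is a supermartingale for large $N$. Hence, conditionally on the initial configuration,
$$\mathbb P\big[\mathcal M\ge Nz,\ \langle\mathcal M\rangle\le NB\big]\le e^{-N(z-B/2)+O(1)}.\tag{2.2}$$
Applying this to $(z/B)\mathcal M$ gives, for $z,B>0$,
$$\mathbb P\big[\mathcal M\ge Nz,\ \langle\mathcal M\rangle\le NB\big]\le e^{-Nz^2/(2B)+O(1)}.\tag{2.3}$$

The *rank* of particle $i$ is $K_i=\sum_{j\ne i}\lfloor x_i-x_j\rfloor$. The ranks are distinct modulo $N$, and $dK_i=\sum_j(dJ_{ji}-dJ_{ij})$. By (1.1),
$$y_i=x_i+\frac{K_i}{\lambda N}\quad\text{satisfies}\quad dy_i=d\beta_i-\frac1{\lambda N}\sum_{j\ne i}(dM_{ij}-dM_{ji}).\tag{2.4}$$
For a bounded predictable process $f$ on $\Omega$, write $f_i=f(t,\omega_i)$ and
$$\mathcal M[f]=\sum_i\int f_i\,dy_i .$$
This is $\mathcal M(g,\gamma)$ with $g_i=f_i$ and $\gamma_{ij}=f_j-f_i$.

### 2.2. Replacement Lemma

A *kernel of width $\epsilon$* is an even continuous probability density $\chi$ on $\mathbb T$ that vanishes outside $[-\epsilon,\epsilon]$. Let $\Gamma$ be the even function on $\mathbb T$ with $\Gamma(0)=0$ and $\Gamma'(z)=\frac12-\int_0^z\chi$ for $0<z<1$. Then $\Gamma'(0\pm)=\pm\frac12$ and $|\Gamma'|\le\frac12\mathbf 1_{[-\epsilon,\epsilon]}$.

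Take symmetric weights $a_{ij}\in[-1,1]$ and put
$$g_i=\frac2N\sum_{j\ne i}a_{ij}\Gamma'(x_i-x_j),\qquad\gamma_{ik}=\frac2N\sum_{j\ne i,k}(a_{ij}-a_{kj})\Gamma'(x_i-x_j).$$
Apply Itô's formula to $N^{-1}\sum_{i\ne j}a_{ij}\Gamma(x_i-x_j)$. The coefficient of $dA_{ik}$ is $2a_{ik}/N+\gamma_{ik}$. In the second of these terms substitute $dA_{ik}=(dJ_{ik}-dM_{ik})/(\lambda N)$. This gives
$$S:=\frac1N\sum_{i\ne j}a_{ij}\Big(L_{ij}(T)-\int_0^T\chi(x_i-x_j)\,dt\Big)=\mathcal O+\mathcal M(-g,\gamma),\tag{2.5}$$
where
$$\mathcal O=\frac1N\sum_{i\ne j}a_{ij}\big[\Gamma(x_i-x_j)\big]_0^T-\frac1{\lambda N}\sum_{i\ne k}\int_0^T\gamma_{ik}\,dJ_{ik}.$$

Define the total local time and the largest local mass by
$$\ell_N=\frac1{N^2}\sum_{i\ne j}L_{ij}(T),\qquad w_\epsilon=\sup_{t,x}\frac1N\#\{i:\operatorname{dist}(x_i(t),x)\le\epsilon\}.$$

**Lemma 2.1.** *(i) For $\theta>0$ and every initial configuration, $\mathbb Ee^{\theta N\ell_N}\le e^{N(\theta(T+1)+\theta^2T/2)}$.*

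*(ii) For all $\eta,a>0$ there is $\epsilon>0$ such that $\mathbb P_N^{eq}[w_\epsilon>\eta]\le e^{-aN}$ for large $N$.*

*Proof.* (i) Take $a_{ij}\equiv1$ and $\chi\equiv1$ in (2.5). Then $\gamma=0$, $|g_i|\le1$ and $0\le\Gamma\le\frac18$. So $N\ell_N$ is at most $N(T+1)$ plus a continuous martingale with bracket at most $NT$.

(ii) There are $O(\epsilon^{-3})$ space-time boxes of duration $\epsilon^2$ and length $4\epsilon$ such that every segment $\{t\}\times[x-\epsilon,x+\epsilon]$ lies in one of them. A stationary Brownian motion enters a given box with probability at most $C\epsilon$. Since $w_\epsilon$ ignores labels, independence bounds the probability by $C\epsilon^{-3}2^N(C\epsilon)^{\eta N}$. ∎

For $0\le s<t\le T$ define
$$D_N(\chi;s,t)=\max_{u,u'\in[-1,1]^N}\frac1{N^2}\Big|\sum_{i\ne j}u_iu'_j\Big(L_{ij}(t)-L_{ij}(s)-\int_s^t\chi(x_i-x_j)\Big)\Big|.$$

**Theorem 2.2 (Replacement Lemma).** *For all $s<t$ and $\delta,a>0$ there is $\epsilon>0$ such that, for large $N$ and uniformly over kernels $\chi$ of width $\epsilon$,*
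$$\mathbb P_N^{eq}[D_N(\chi;s,t)>\delta]\le e^{-aN}.$$

*Proof.* By stationarity, and since $T$ is arbitrary, we may take $[s,t]=[0,T]$. The maximum is attained at one of $4^N$ pairs of sign vectors. Fix a pair and use (2.5) with $a_{ij}=(u_iu'_j+u_ju'_i)/2$.

When $x_i=x_k$ we have $\gamma_{ki}=-\gamma_{ik}$. Thus $\mathcal O\circ r=-\mathcal O$, while $S\circ r=S$. Therefore
$$2S=\mathcal M+\mathcal M\circ r,\qquad\mathcal M=\mathcal M(-g,\gamma).$$
Moreover $|g_i|\le w_\epsilon$ and $|\gamma_{ik}|\le2w_\epsilon$. On the $r$-invariant event $E=\{w_\epsilon\le\eta,\ \ell_N\le l\}$, this gives $\langle\mathcal M\rangle\le NB$ with $B=\eta^2(T+2l/\lambda)$. By reversibility and (2.3),
$$\mathbb P_N^{eq}[D_N>\delta]\le\mathbb P_N^{eq}[E^c]+4^{N+1}e^{-N\delta^2/(2B)+O(1)}.$$
Using Lemma 2.1, choose $l$ large, then $\eta$ small, then $\epsilon$ small. ∎

## 3. Exponential Tightness

Let $|\cdot|_*$ denote the Hölder seminorm of order $1/3$ on $[0,T]$. The set $\mathscr K_l=\{Q:E_Q|X|_*^2\le l\}$ is weakly compact.

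**Theorem 3.1.** *For every $a>0$ there is $l$ such that $\mathbb P_N^{eq}[R_N\notin\mathscr K_l]\le e^{-aN}$ for all $N$.*

*Proof.* Put $\hat\beta_i=\beta_i\circ r$. Subtracting from (1.1) its time reversal cancels the local times:
$$2\big(x_i(t)-x_i(s)\big)=\beta_i(t)-\beta_i(s)-\big(\hat\beta_i(T-s)-\hat\beta_i(T-t)\big).$$
Hence $|x_i|_*^2\le\frac12(|\beta_i|_*^2+|\hat\beta_i|_*^2)$. Each of the families $(\beta_i)$ and $(\hat\beta_i)$ consists of independent Brownian motions. The Cauchy–Schwarz inequality and Fernique's theorem give $\mathbb E^{eq}_N\exp\{\theta\sum_i|x_i|_*^2\}\le C^N$ for some $\theta>0$. Apply Chebyshev's inequality. ∎

Since $\mathbb P_N\le C^N\mathbb P_N^{eq}$, the sequence $R_N$ is also exponentially tight under $\mathbb P_N$.

## 4. Empirical Process

For a law $Q$ and a process $f$, write $\bar f(t,x)=E_Q[f_t\,|\,X_t=x]$. Inside expectations and time integrals, functions of $(t,x)$ are evaluated at $(t,X_t)$.

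### 4.1. Martingale Problem

Put $\iota(t)=\int_{\mathbb T}q_x^2/q\,dx$.

**Lemma 4.1.** *Let $(q_t)$ be a weakly continuous family of probability measures solving $\partial_tq=\frac12q_{xx}-(bq)_x$. If $\iint b^2q<\infty$ and $q_0$ has finite entropy, then $(q,b)$ is a profile.*

*Proof.* Let a superscript $\epsilon$ denote convolution in $x$ with the heat kernel. Jensen's inequality gives $((bq)^\epsilon)^2/q^\epsilon\le(b^2q)^\epsilon$, so
$$\frac d{dt}\int q^\epsilon\log q^\epsilon=\int\frac{(bq)^\epsilon q^\epsilon_x-\frac12(q_x^\epsilon)^2}{q^\epsilon}\le\int b^2q-\frac14\int\frac{(q_x^\epsilon)^2}{q^\epsilon}.$$
Integrate in time, and use lower semicontinuity of entropy and of Fisher information. ∎

Fix a profile $(q,b)$. When $\iota(t)<\infty$ we use the continuous version of $q_t$. On the null set of other times we put $\sigma=1$. The Cauchy–Schwarz inequality gives
$$\|q_t\|_\infty\le1+\sqrt{\iota(t)},\qquad|\sigma(t,x)-\sigma(t,x')|^2\le\frac{\iota(t)}{4\lambda}|x-x'|.\tag{4.1}$$

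Let $U(t,\cdot)$ be the primitive of $q_t$ on $\mathbb R$, normalized by $U(0,1)=0$ and $\frac d{dt}\int_0^1U\,dx=-\int bq\,dx$. It is jointly continuous and satisfies
$$\partial_tU=\tfrac12U_{xx}-bU_x.\tag{4.2}$$
The macroscopic counterpart of $y_i$ is
$$Y_t=F(t,X_t),\qquad F(t,x)=x+U(t,x)/\lambda .$$
Each $F(t,\cdot)$ is a homeomorphism of $\mathbb R$ with a $1$-Lipschitz inverse.

We say that a law *has drift $\theta$* if $\theta$ is predictable and, under that law, $\int_0^T\theta^2\sigma^{-2}dt<\infty$ almost surely and
$$dY=\theta\,dt+\sigma\,dW$$
for an $(\mathscr F_t)$-Brownian motion $W$.

**Lemma 4.2.** *Suppose that $Q$ has marginals $q$, and that under $Q$*
$$dX=(v+b+h)\,dt+\sigma^{-1}dW,\qquad E_Q\int_0^T\sigma^2h^2\,dt<\infty.\tag{4.3}$$
*Then $Q$ has drift $b+\sigma^2h$.*

*Proof.* We have $\partial_tF=(\frac12q_x-bq)/\lambda$, $F_x=\sigma^2$ and $F_{xx}=q_x/\lambda$. Itô's formula would give the martingale part $\sigma\,dW$ and the drift
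$$\frac{\frac12q_x-bq}\lambda+\sigma^2(v+b+h)+\frac{q_x}{2\lambda\sigma^2}=b+\sigma^2h .$$
To justify it, apply it to $F^\epsilon$ and let $\epsilon\to0$. For $p=q_x$ or $p=bq$, both $\|p_t\|_1$ and $\|q_t\|_\infty$ belong to $L^2(dt)$. By dominated convergence,
$$\iint|p^\epsilon-p|\,q\le\int_0^T\|p_t^\epsilon-p_t\|_1\|q_t\|_\infty\,dt\to0,$$
$$\iint|q^\epsilon-q|^2q\le\int_0^T\|q^\epsilon_t-q_t\|_1\|q_t\|_\infty^2\,dt\to0 .$$
Also $v^2q\le q_x^2/q$, so $v+b+h\in L^2(dt\,dQ)$. Thus every term converges. ∎

**Lemma 4.3.** *Let $P$ and $Q$ have the same initial law, and drifts $\theta$ and $\theta+\sigma^2h$. Let $W$ be the Brownian motion of $P$, and put*
$$Z^h_t=\exp\Big\{\int_0^t\sigma h\,dW-\frac12\int_0^t\sigma^2h^2\,ds\Big\}.$$
*Then $Q=Z_t^hP$ on $\mathscr F_t$, restricted to the event $\{\int_0^t\sigma^2h^2ds<\infty\}$. In particular, $H(Q|P)=\frac12E_Q\int_0^T\sigma^2h^2dt$ whenever the right side is finite.*

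*Proof.* Regard $\sigma$ as a function of $(t,y)$ through $F$. By (4.1), the deterministic clock $\int_0^t(1+\iota)\,ds$ turns $dY=\sigma\,dW$ into an equation with a bounded, uniformly $\frac12$-Hölder coefficient. By the Yamada–Watanabe theorem it is well posed from every starting time and point. Hence uniqueness also holds up to stopping times. Let $P^*$ be its solution with the given initial law.

Stop when $\int\theta^2\sigma^{-2}ds$ reaches $n$, and remove the drift of $P$ by Girsanov's theorem. The resulting law agrees with $P^*$ up to that time. Letting $n\to\infty$ gives, on $\mathscr F_t$,
$$\frac{dP}{dP^*}=\exp\Big\{\int_0^t\frac\theta{\sigma^2}dY-\frac12\int_0^t\frac{\theta^2}{\sigma^2}ds\Big\}\,\mathbf 1\Big\{\int_0^t\frac{\theta^2}{\sigma^2}ds<\infty\Big\}.$$
The same formula holds for $Q$ with its own drift. Divide one by the other. ∎

**Proposition 4.4.** *The diffusion $P^b$ exists, is unique, and has drift $b$. Moreover, $\mathscr I_{dyn}(Q)<\infty$ if and only if, for some profile $(q,b)$, the law $Q$ has marginals $q$ and drift $b+\sigma^2h$, where $\bar h=0$ and $E_Q\int\sigma^2h^2dt<\infty$. In that case (4.3) holds and*
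$$\mathscr I_{dyn}(Q)=\frac12E_Q\int_0^T(b^2+\sigma^2h^2)\,dt.\tag{4.4}$$

*Proof.* Direct computation gives $\partial_tq=\mathscr A_{q,b}^*q$. The superposition principle provides $P^b$, the color being attached according to $Q_0(\cdot\,|X_0)$. It has drift $b$ by Lemma 4.2, and is unique by Lemma 4.3.

Let $Q$ have marginals $q$. If $H(Q|P^b)<\infty$, then Girsanov's theorem under finite entropy [Le] gives (4.3) for some $h$. By Lemma 4.2, $Q$ has drift $b+\sigma^2h$.

Conversely, let $Q$ have this drift, with $E_Q\int\sigma^2h^2dt<\infty$. By Lemma 4.3, $H(Q|P^b)=\frac12E_Q\int\sigma^2h^2dt$, and Girsanov's theorem gives (4.3).

Under (4.3) the two sides of (1.2) differ by $\iint\phi\bar hq$. So (1.2) means that $\bar h=0$. ∎

### 4.2. Limit Theory

Call a sequence of laws $\widetilde{\mathbb P}_N$, possibly indexed by a subsequence, *tame* if
$$\widetilde{\mathbb P}_N[E]\le e^{CN}\,\mathbb P_N^{eq}[E]^{1/2}\quad\text{for all events }E.$$
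The sequence $\mathbb P_N$ is tame. Conditioning on events of probability at least $e^{-CN}$ preserves tameness. The super-exponential estimates of Sections 2 and 3 hold for every tame sequence.

In this subsection we fix a tame sequence under which $R_N$ converges in probability to a deterministic law $Q$. All limits are in probability. With probability tending to one, $\ell_N\le l$ and $R_N\in\mathscr K_l$ for some fixed $l$.

By Lemma 2.1(ii), the marginals $q_t$ of $Q$ have no atoms. By Sanov's theorem under $\mathbb P_N^{eq}$, $q_0$ has finite entropy. Put
$$U(t,x)=E_Q\lfloor x-X_t\rfloor,\qquad Y_t=X_t+U(t,X_t)/\lambda .$$
The integrand is $Q$-almost surely continuous in $(t,x,X)$, and is uniformly integrable over $\mathscr K_l$. So $U$ is continuous and is the uniform limit of $E_{R_N}\lfloor x-X_t\rfloor$. Consequently, uniformly in $i$ and $t$,
$$K_i(t)/N-U(t,x_i(t))\to0,\qquad y_i(t)-Y_t(\omega_i)\to0.\tag{4.5}$$

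Let $\chi_\epsilon$ be the triangular kernel of width $\epsilon$, and let $\epsilon_N=N^{-1/2}$. For bounded continuous $u$ on $\Omega$, put
$$\mu_N^u(t)=\frac1N\sum_iu(\omega_i)\delta_{x_i(t)},\qquad\rho_N^u=\mu_N^u*\chi_{\epsilon_N}.$$

**Lemma 4.5.** *We have $q\in L^2([0,T]\times\mathbb T)$, and $\rho^u_N\to q\bar u$ in $L^2$. Moreover, weakly on $\Omega\times\Omega\times[0,T]$,*
$$\frac1{N^2}\sum_{i\ne j}\delta_{\omega_i}\otimes\delta_{\omega_j}\otimes dL_{ij}(t)\ \to\ \Big(\int_{\mathbb T}q(t,x)^2\,Q_{t,x}\otimes Q_{t,x}\,dx\Big)dt,\tag{4.6}$$
*where $Q_{t,x}=Q(\cdot\,|X_t=x)$.*

*Proof.* Let $|u|,|u'|\le1$ and $\epsilon,\epsilon'\ge\epsilon_N$. The kernel $\chi_\epsilon*\chi_{\epsilon'}$ has width $\epsilon+\epsilon'$ and is bounded by $N^{1/2}$. Separating the diagonal terms, we see that
$$\int_s^t\!\!\int_{\mathbb T}(\mu_N^u*\chi_\epsilon)(\mu_N^{u'}*\chi_{\epsilon'})\quad\text{and}\quad\frac1{N^2}\sum_{i\ne j}u(\omega_i)u'(\omega_j)\big(L_{ij}(t)-L_{ij}(s)\big)\tag{4.7}$$
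differ by at most $D_N(\chi_\epsilon*\chi_{\epsilon'};s,t)+TN^{-1/2}$. The second expression does not depend on $\epsilon$ or $\epsilon'$.

Take $u'=u$, expand the square, and apply Theorem 2.2. For each $\delta>0$ and all small $\epsilon$, we obtain $\|\mu_N^u*\chi_\epsilon-\rho_N^u\|_{L^2}\le\delta$ with probability tending to one. For fixed $\epsilon$, the function $\mu_N^u*\chi_\epsilon$ converges uniformly to $(\bar uq)*\chi_\epsilon$. These limits are therefore Cauchy in $L^2$ as $\epsilon\to0$. This proves the first two claims.

Now take $\epsilon=\epsilon'=\epsilon_N$. The second expression in (4.7) tends to $\int_s^t\!\int q^2\bar u\,\bar u'$. Products $u(\omega)u'(\omega')\mathbf 1_{[s,t]}$ determine weak convergence, so (4.6) follows. ∎

Put $\sigma^2=1+q/\lambda$. Let $\mathscr H$ be the Hilbert space of predictable processes with inner product
$$\langle f,f'\rangle_Q=E_Q\int_0^T\big[\bar f\bar f'+\sigma^2(f-\bar f)(f'-\bar f')\big]dt .$$
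Let $f,f'$ be bounded, predictable, and continuous on $[0,T]\times\Omega$ except at finitely many times. Then (4.6) gives
$$\frac1N\big\langle\mathcal M[f],\mathcal M[f']\big\rangle\to E_Q\int_0^T\Big[ff'+\frac q\lambda(f-\bar f)(f'-\bar f')\Big]dt=\langle f,f'\rangle_Q.\tag{4.8}$$

We use two types of test process $f$, each with an associated number $\Lambda(f)$.

**(a)** $f=G\phi'(Y)\mathbf 1_{(s,t]}$, where $G$ is bounded, continuous and $\mathscr F_s$-measurable, and $\phi$ is smooth with period $1+1/\lambda$. Set
$$\Lambda(f)=E_Q\Big[G\Big(\phi(Y_t)-\phi(Y_s)-\frac12\int_s^t\sigma^2\phi''(Y)\Big)\Big].$$

**(b)** $f=\phi'(X)\mathbf 1_{(s,t]}$, where $\phi$ is smooth on $\mathbb R$ and $\phi'$ has period $1$. Set
$$\Lambda(f)=E_Q\Big[\phi(X_t)-\phi(X_s)-\frac12\int_s^t\phi''(X)\Big].$$

Let $\mathscr T$ be the space of formal finite linear combinations of these.

**Lemma 4.6.** *For each $f\in\mathscr T$ there is a martingale $\mathcal N^f$ of the form $\mathcal M(g,\gamma)$, with bounded coefficients, such that*
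$$N^{-1}\mathcal N^f\to\Lambda(f),\qquad N^{-1}\langle\mathcal N^f-\mathcal M[f]\rangle\to0 .$$

*Proof.* For type (a), let $\mathcal N^f$ be the martingale part of $\sum_iG(\omega_i)\phi(y_i)$ on $[s,t]$. The jumps of $y_i$ have size $1/(\lambda N)$. By Taylor's formula and (4.5), the coefficients of $\mathcal N^f$ and $\mathcal M[f]$ differ by $o(1)$ uniformly. Also
$$\mathcal N^f=\sum_iG(\omega_i)\Big([\phi(y_i)]_s^t-\frac12\int_s^t\phi''(y_i)\,d\langle y_i\rangle\Big)+O(\ell_N),$$
where $d\langle y_i\rangle=dt+(\lambda N)^{-1}\sum_jdL_{ij}$. Now use (4.5) and (4.6).

For type (b), the local times cancel in $\sum_i\phi(x_i)$. Thus $\mathcal M[f]=\sum_i\big([\phi(x_i)]_s^t-\frac12\int_s^t\phi''(x_i)\big)$, and we take $\mathcal N^f=\mathcal M[f]$. ∎

**Lemma 4.7.** *Suppose that $f^*\in\mathscr H$ and that $\Lambda(f)=\langle f,f^*\rangle_Q$ for all $f\in\mathscr T$. Put $b=\overline{f^*}$ and $h=f^*-b$. Then $(q,b)$ is a profile with primitive $U$, the law $Q$ has drift $b+\sigma^2h$, and $\mathscr I_{dyn}(Q)=\frac12\|f^*\|_Q^2$.*

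*Proof.* The hypothesis reads $\Lambda(f)=E_Q\int f(b+\sigma^2h)\,dt$. For type (b), it says that
$$\frac d{dt}E_Q\phi(X_t)=\int\big(\tfrac12\phi''+b\phi'\big)q .$$
Since $E_Q\phi(X_t)+\int_0^1\phi'U\,dx$ does not depend on $t$, this is (4.2). By Lemma 4.1, $(q,b)$ is a profile. For type (a), the hypothesis is the martingale problem for $dY=(b+\sigma^2h)\,dt+\sigma\,dW$. Proposition 4.4 gives the last claim. ∎

### 4.3. Upper Bound

**Proposition 4.8.** *Let $B(Q,\delta)$ denote a ball for a metric inducing the weak topology. For every $Q$,*
$$\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\mathbb P_N[R_N\in B(Q,\delta)]\le-\mathscr I(Q).$$

*Proof.* Call the left side $-a$, and assume $a<\infty$. Choose a subsequence and $\delta_N\to0$ such that $E_N=\{R_N\in B(Q,\delta_N)\}$ has probability at least $e^{-N(a+o(1))}$. Section 4.2 applies to $\mathbb P_N[\cdot\,|E_N]$.

Fix $f\in\mathscr T$ and $\delta>0$. By Lemma 4.6 and (4.8), the event
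$$(R_N)_0\in B(Q_0,\delta),\qquad\mathcal N^f\ge N(\Lambda(f)-\delta),\qquad\langle\mathcal N^f\rangle\le N(\|f\|_Q^2+\delta)$$
has probability at least $\frac12\mathbb P_N[E_N]$ for large $N$. Bound this probability above by the initial LDP and (2.2), and let $\delta\to0$. We obtain
$$\Lambda(f)-\tfrac12\|f\|_Q^2\le a-I_{init}(Q_0)\quad\text{for all }f\in\mathscr T .$$
By scaling and the Riesz theorem, $\Lambda=\langle\cdot,f^*\rangle_Q$ for some $f^*\in\mathscr H$ with $\frac12\|f^*\|_Q^2\le a-I_{init}(Q_0)$. Apply Lemma 4.7. ∎

### 4.4. Lower Bound

Fix $Q$ with $\mathscr I(Q)<\infty$. Let $(q,b)$ and $h$ be as in Proposition 4.4, and put $P=P^b$.

A process $\psi$ is *simple* if it is a finite sum of terms $G\mathbf 1_{(s,t]}$, with $G$ bounded, continuous and $\mathscr F_s$-measurable. A law $Q'$ is a *$\psi$-solution* if it has initial law $Q_0$, marginals $q$, and drift
$$b+\sigma^2(\psi-\bar\psi').$$
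Here and below, a prime on a bar means that the conditional mean is taken under $Q'$. We first show that the particle system realizes some $\psi$-solution at the right cost. We then choose $\psi$ so that every $\psi$-solution is close to $Q$.

#### 4.4.1. Perturbed Process

**Proposition 4.9.** *Let $\psi$ be simple. For every subsequence there are a further subsequence and a $\psi$-solution $Q'$ such that, for every neighborhood $O$ of $Q'$,*
$$\liminf\frac1N\log\mathbb P_N[R_N\in O]\ge-\mathscr I(Q').$$

*Proof. Step 1: the perturbation.* The map $U(t,\cdot)\bmod1$ sends $q_t$ to Lebesgue measure. So we may write $b(t,x)=\tilde b(t,U(t,x))$, where $\tilde b(t,\cdot)$ has period $1$ and $\iint\tilde b^2=\iint b^2q$. With the convention $0/0=0$, put
$$b_i(t)=N\int_{K_i/N}^{(K_i+1)/N}\tilde b(t,u)\,du,\qquad\kappa_N(t,\cdot)=\chi_{\epsilon_N}*\big(\rho_N^{\psi_t}/\rho_N^1\big).$$
Thus $b_i$ depends on the rank of particle $i$, and $\kappa_N$ is a local average of $\psi$, bounded by $\|\psi\|_\infty$. Let $\mathcal M_N=\mathcal M(g,\gamma)$ with
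$$g_i=b_i+\psi_i-\kappa_N(t,x_i),\qquad\gamma_{ij}=\psi_j-\psi_i,$$
and let $\mathcal E_N$ be its stochastic exponential.

The ranks are distinct modulo $N$, so $\sum_i\int b_i^2dt\le N\iint\tilde b^2$. Hence $\langle\mathcal M_N\rangle\le CN(1+\ell_N)$. Also $\mathcal E_N\le e^{\mathcal M_N}$. By the Cauchy–Schwarz inequality, (2.1) for $4\mathcal M_N$, and Lemma 2.1(i), we have $\mathbb E\mathcal E_N^2\le e^{CN}$ at every stopping time and for every initial configuration. In particular, $\mathcal E_N$ is a true martingale.

By the initial LDP there are events $E_N^0$, of probability at least $e^{-N(I_{init}(Q_0)+o(1))}$, that confine $(R_N)_0$ to balls shrinking to $Q_0$. The laws $\widetilde{\mathbb P}_N=\mathcal E_N\,\mathbb P_N[\cdot\,|E_N^0]$ are tame.

By Girsanov's theorem, under $\widetilde{\mathbb P}_N$ each $\mathcal N^f-\langle\mathcal N^f,\mathcal M_N\rangle$ is a martingale, and $\log\mathcal E_N-\frac12\langle\mathcal M_N\rangle$ is a martingale plus $O(\ell_N)$. These martingales have variance $O(N)$, because tameness and Lemma 2.1(i) bound the mean of $\ell_N$.

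By Theorem 3.1, $R_N$ converges in law along a further subsequence. Choose $Q'$ in the support of the limit. Choose $\delta_N\to0$ so slowly that $E_N=\{R_N\in B(Q',\delta_N)\}$ satisfies $\widetilde{\mathbb P}_N[E_N]\ge N^{-1/2}$. Section 4.2 applies to $\widetilde{\mathbb P}_N[\cdot\,|E_N]$, and we mark its objects with primes. We have $Q'_0=Q_0$. By Chebyshev's inequality, in conditional probability,
$$\frac{\mathcal N^f-\langle\mathcal N^f,\mathcal M_N\rangle}N\to0,\qquad\frac{\log\mathcal E_N-\frac12\langle\mathcal M_N\rangle}N\to0.\tag{4.9}$$

*Step 2: the drift of $Q'$.* Put $b'=\tilde b(t,U')$ and $f^*=b'+\psi-\bar\psi'$. Let $k_1,k_2$ be continuous functions on $[0,T]\times\mathbb T$. By Jensen's inequality and (4.5),
$$\frac1N\sum_i\int_0^T|b_i-k_1(t,U'(t,x_i))|^2dt\le\iint|\tilde b-k_1|^2+o(1).$$
By Jensen's inequality and Lemma 4.5,
$$\frac1N\sum_i\int_0^T|\kappa_N-k_2|^2(t,x_i)\,dt\le\iint\Big|\frac{\rho_N^\psi}{\rho_N^1}-k_2\Big|^2\rho_N^1+o(1)=\iint|\bar\psi'-k_2|^2q'+o(1).$$
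The last step uses that $(z,\rho)\mapsto(z-k\rho)^2/\rho$ is Lipschitz on $\{|z|\le\|\psi\|_\infty\rho\}$, uniformly for bounded $k$.

Consider $f^\circ=k_1(t,U')-k_2+\psi$. The martingales $\mathcal M[f^\circ]$ and $\mathcal M_N$ have the same jump part, since $f^\circ-\psi$ depends only on time and position. By choosing $k_1$ and $k_2$, we can make both $\|f^\circ-f^*\|_{Q'}$ and $N^{-1}\langle\mathcal M_N-\mathcal M[f^\circ]\rangle$ as small as we wish. Therefore (4.8) and Lemma 4.6 give
$$N^{-1}\langle\mathcal N^f,\mathcal M_N\rangle\to\langle f,f^*\rangle_{Q'},\qquad N^{-1}\langle\mathcal M_N\rangle\to\|f^*\|_{Q'}^2 .$$
By (4.9), $\Lambda'=\langle\cdot,f^*\rangle_{Q'}$. By Lemma 4.7, $(q',b')$ is a profile. Relative to it, $Q'$ has drift $b'+\sigma'^2(\psi-\bar\psi')$. Moreover $N^{-1}\log\mathcal E_N\to\mathscr I_{dyn}(Q')$.

*Step 3: the profile of $Q'$.* Put $B(t,u)=\int_0^u\tilde b(t,u')\,du'$. By (4.2), both $U$ and $U'$ solve
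$$\partial_tU=\tfrac12U_{xx}-\partial_xB(t,U),$$
with the same initial value. The difference $d=U-U'$ is periodic and lies in $L^2(0,T;H^1)$, with $\partial_td\in L^2(0,T;H^{-1})$. Where $|d|\le1$, we have $|B(t,U)-B(t,U')|^2\le|d|\,\|\tilde b_t\|_2^2$.

Choose smooth convex functions $\Phi_n\ge0$, increasing to $|\cdot|$, with $\Phi_n''(z)\le2/(n|z|)$ and $\Phi_n''$ supported in $[-1,1]$. Then
$$\frac d{dt}\int\Phi_n(d)=\int\Phi_n''(d)\Big(d_x\big(B(t,U)-B(t,U')\big)-\tfrac12d_x^2\Big)\le\frac{\|\tilde b_t\|_2^2}n .$$
Letting $n\to\infty$ gives $U'=U$. Hence $(q',b')=(q,b)$, and $Q'$ is a $\psi$-solution.

*Step 4: the cost.* By Step 2,
$$\mathbb P_N[E_N]\ge\mathbb P_N[E_N^0]\;\widetilde{\mathbb E}_N[\mathcal E_N^{-1};E_N]\ge e^{-N(\mathscr I(Q')+o(1))}.\qquad∎$$

#### 4.4.2. Approximation Procedure

**Proposition 4.10.** *For every $\delta>0$ there is a simple $\psi$ such that every $\psi$-solution $Q'$ satisfies $\|Q'-Q\|_{TV}\le\delta$ and $\mathscr I(Q')\le\mathscr I(Q)+\delta$.*

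Truncating $h$ destroys the constraint $\bar h=0$. We repair this by keeping a small fraction of the particles in reserve and giving them a compensating drift.

*Proof.* Let $W$ be the Brownian motion of $P$. By (4.1), $\int_0^T\|\sigma_t\|_\infty^2dt<\infty$. So for bounded $f$, the process $Z^f$ is a $P$-martingale whose moments are bounded in terms of $\|f\|_\infty$.

*Step 1: a law with bounded control.* Fix $\alpha\in(0,1)$ and $n\ge1$. Put $h^n=h\mathbf 1_{\{|h|\le n\}}$ and
$$\tau=\inf\Big\{t:\int_0^t\sigma^2h^2ds\ge n\ \text{ or }\ Z_t^{h^n}>(1+\alpha)Z_t^h\Big\}.$$
For $t<\tau$ put
$$V_t=(1-\alpha)Z_t^{h^n},\qquad\zeta_t=V_t/Z_t^h,$$
and let both vanish for $t\ge\tau$. By Lemma 4.3, $V_tP=\zeta_tQ$ on $\mathscr F_t$. This measure describes the particles that are not in the reserve.

We have $0\le\zeta\le1-\alpha^2$. As $n\to\infty$, $\sup_t|\zeta_t-(1-\alpha)|\to0$ in $Q$-probability, because $E_Q\int\sigma^2(h^n-h)^2dt\to0$.

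With bars taken under $Q$, define the drift of the reserve by
$$k=-\overline{\zeta h^n}\,/\,(1-\bar\zeta).$$
It is bounded by $n/\alpha^2$. Since $\bar h=0$, Jensen's inequality and dominated convergence give
$$\iint\sigma^2k^2q\le\alpha^{-4}E_Q\int_0^T\sigma^2\big(\zeta h^n-(1-\alpha)h\big)^2dt\ \xrightarrow[n\to\infty]{}\ 0.\tag{4.10}$$

Let $f$ equal $h^n$ up to time $\tau$ and $k$ afterwards. Put $Z^\circ=(1-\alpha)Z^f+\alpha Z^k$ and $Q^\circ=Z_T^\circ P$. Then $dZ^\circ=\sigma\big(V(h^n-k)+Z^\circ k\big)dW$. Thus $Z^\circ=Z^{h^\circ}$, where
$$h^\circ=k+\pi(h^n-k),\qquad\pi=V/Z^\circ\in[0,1].$$
The process $h^\circ$ is bounded. Since $Q^\circ\ge\zeta_TQ$,
$$\|Q^\circ-Q\|_{TV}\le1-E_Q\zeta_T\ \xrightarrow[n\to\infty]{}\ \alpha.\tag{4.11}$$
Finally, $P$ and $Q$ have the same marginals, so
$$E_P[Z_t^\circ\pi_t\,|X_t]=\bar\zeta\le1,\qquad E_P[Z_t^\circ\pi_t(h^n_t-k)\,|X_t]=\overline{\zeta h^n}-k\bar\zeta=-k.\tag{4.12}$$

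*Step 2: stability.* Keep $\alpha$ and $n$ fixed. Take simple processes $\psi$, bounded by $\|h^\circ\|_\infty$, that converge to $h^\circ$ in $dt\,dP$-measure. Let $Q'$ be any $\psi$-solution. By Lemma 4.3, its density process with respect to $P$ is $Z'=Z^{\psi-\bar\psi'}$. This is bounded in $L^2(P)$, uniformly in $\psi$ and $Q'$. Hence
$$\eta:=E_{Q'}\int_0^T\sigma^2(\psi-h^\circ)^2dt\to0$$
uniformly over $\psi$-solutions.

Let $\mathcal H(t)$ be the entropy of $Q'$ relative to $Q^\circ$ on $\mathscr F_t$. Put $e=E_{Q'}[h^\circ_t|X_t]$. Since $Q'$ has marginals $q$, we have $E_P[Z'_t|X_t]=1$. By (4.12),
$$e=E_P\big[(Z_t'-Z_t^\circ)\,\pi_t(h^n_t-k)\,\big|X_t\big].$$
Apply the Cauchy–Schwarz inequality, using $E_P[(Z'_t+Z^\circ_t)\pi_t^2|X_t]\le2$. Then use that the squared Hellinger distance is at most the relative entropy. This gives
$$E_{Q'}e^2\le C\,E_P\Big(\sqrt{Z'_t}-\sqrt{Z_t^\circ}\Big)^2\le C\,\mathcal H(t),$$
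where $C$ depends only on $\alpha$ and $n$.

Now $\psi-\bar\psi'-h^\circ$ is the sum of $-e$ and the conditionally centered version of $\psi-h^\circ$. These two terms are orthogonal. Therefore
$$\mathcal H(t)=\frac12E_{Q'}\int_0^t\sigma^2(\psi-\bar\psi'-h^\circ)^2ds\le\eta+C\int_0^t\|\sigma_s\|_\infty^2\mathcal H(s)\,ds .$$
By the inequalities of Gronwall and Pinsker, $Q'\to Q^\circ$ in total variation, uniformly over $\psi$-solutions.

*Step 3: the cost.* By convexity, $(h^\circ)^2\le\pi(h^n)^2+k^2$. Using Step 2,
$$\begin{aligned}E_{Q'}\int\sigma^2(\psi-\bar\psi')^2dt&\le E_{Q'}\int\sigma^2(h^\circ)^2dt+o(1)\\&\le E_{Q^\circ}\int\sigma^2\pi(h^n)^2dt+\iint\sigma^2k^2q+o(1).\end{aligned}$$
The first term on the last line equals $E_Q\int\sigma^2\zeta(h^n)^2dt$, which is at most $E_Q\int\sigma^2h^2dt$. By (4.4),
$$\mathscr I(Q')\le\mathscr I(Q)+\frac12\iint\sigma^2k^2q+o(1).$$
In view of (4.10) and (4.11), choose $\alpha$ small, then $n$ large, then $\psi$ close to $h^\circ$. ∎

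#### 4.4.3. Proof of Theorem 1.2

Let $O$ be an open set containing $Q$. For small $\delta$, every $\psi$-solution in Proposition 4.10 lies in $O$. Apply Proposition 4.9 to a subsequence realizing the lower limit, and let $\delta\to0$. We obtain
$$\liminf_{N\to\infty}\frac1N\log\mathbb P_N[R_N\in O]\ge-\mathscr I(Q).$$
Together with Proposition 4.8, this gives the weak LDP with rate function $\mathscr I$ [DZ, Theorem 4.1.11]. By exponential tightness, the full LDP holds and $\mathscr I$ is good [DZ, Lemma 1.2.18]. ∎

## 5. Diffusion of Colors

The density of colors is a continuous function of $R_N$. By the contraction principle, Theorem 1.3 follows once we show that, whenever $I_{init}(\tilde\rho(0))<\infty$,
$$I^m_{dyn}(\tilde\rho)=\inf\{\mathscr I_{dyn}(Q):Q\text{ has color marginals }\tilde\rho\}.\tag{5.1}$$

**Lemma 5.1.** *If $\mathscr I(Q)<\infty$, then the color marginals of $Q$ belong to $\mathscr D$.*

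*Proof.* Only the energy of each $\rho_c$ needs to be bounded. By Theorem 1.2, conditioning on slowly shrinking balls gives a tame sequence under which $R_N\to Q$.

Let $k(t,x)$ be smooth, and let $f$ equal $k(t,X_t)$ on color $c$ and zero otherwise. By (2.4), with $\circ\,dx_i$ denoting the Stratonovich differential,
$$S:=\frac12\sum_{c(i)=c}\int k_x(t,x_i)\,dt=\sum_{c(i)=c}\Big(\int k\circ dx_i+\frac1{\lambda N}\int k\,dK_i\Big)-\mathcal M[f].$$
Reverse time in both the path and $k$. This preserves $S$ and the bracket of $\mathcal M[f]$, and changes the sign of the sum on the right. Thus $-S$ is the average of a forward and a backward martingale. By (2.2),
$$\mathbb P_N^{eq}\big[S\ge Nz,\ \langle\mathcal M[f]\rangle\le NB\big]\le2e^{-N(z-B/2)+O(1)}.$$
Along the tame sequence, $S/N\to\frac12\iint k_x\rho_c$. By (4.8), $\langle\mathcal M[f]\rangle/N\to\|f\|_Q^2\le\iint\sigma^2k^2\rho_c$. Tameness therefore gives
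$$\iint k_x\rho_c\le C+\iint\sigma^2k^2\rho_c,$$
with $C$ independent of $k$. By scaling and the Riesz theorem, $\partial_x\rho_c$ exists and $\iint(\partial_x\rho_c)^2/(\sigma^2\rho_c)<\infty$. ∎

*Proof of (5.1).* Let $\tilde\rho\in\mathscr D$. By the Riesz theorem, $I^m_{dyn}(\tilde\rho)$ is the minimum of $\frac12\iint\xi\cdot\mathsf A\xi$ over vector fields $\xi$ satisfying
$$\partial_t\tilde\rho=\tfrac12(\mathsf D\tilde\rho_x)_x-(\mathsf A\xi)_x .$$
Every $\xi$ can be written as $\xi_c=b+\sigma^2h_c$ with $\sum_c\rho_ch_c=0$. Then $(\mathsf A\xi)_c=\rho_c(b+h_c)$, and the equation and its cost become
$$\partial_t\rho_c=\mathscr A^*_{q,b+h_c}\rho_c,\qquad\frac12\iint\Big(b^2q+\sigma^2\sum_ch_c^2\rho_c\Big).\tag{5.2}$$

Suppose that $Q$ has finite rate and color marginals $\tilde\rho$. Then $\tilde\rho\in\mathscr D$ by Lemma 5.1. By (4.3) and Itô's formula, the equation in (5.2) holds with $h_c=E_Q[h_t\,|X_t,c]$. By Jensen's inequality and (4.4), its cost is at most $\mathscr I_{dyn}(Q)$.

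Conversely, suppose that $I^m_{dyn}(\tilde\rho)<\infty$, and take a minimizer in (5.2). Summing over $c$ shows that $(q,b)$ is a profile. The superposition principle, applied to each color, gives a law $Q$ with color marginals $\tilde\rho$ that satisfies (4.3) with $h=h_c(t,X_t)$. Since $\bar h=0$, Lemma 4.2 and Proposition 4.4 give $\mathscr I_{dyn}(Q)=I^m_{dyn}(\tilde\rho)$. ∎
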